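\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\od}{\overrightarrow{diam}}

\begin{document}

\title{Oriented diameter of graphs with given girth and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a bridgeless graph of order $n$, minimum degree at least $\delta\ge2$ and girth at least $g$. Cochran (2024) bounded the oriented diameter of $G$ in terms of these parameters and asked whether his bound is the smallest possible. We prove that the oriented diameter is at most $gn/M(\delta,g)+C(g)$, where $M(\delta,g)$ is the Moore bound and $C(g)$ depends only on $g$. This at least halves Cochran's coefficient, and it is sharp up to the additive constant whenever a Moore graph exists. The same proof shows that the diameter bound of Erd\H{o}s, Pach, Pollack and Tuza for $C_4$-free graphs holds for the oriented diameter, up to an absolute additive constant.
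\end{abstract}

\section{Introduction}

Let $G=(V(G),E(G))$ be a finite connected graph. Our graphs are simple, except that contraction may create parallel edges. We write $|S|$ for the length of a path $S$, and $d(u,v)$ and $d(u,X)$ for the distance from $u$ to a vertex $v$ and to a vertex set $X$. A \emph{geodesic} is a shortest path between its ends, and $diam(G)$ is the largest length of a geodesic. The \emph{girth} of $G$ is the least length of a cycle. We call $G$ \emph{bridgeless} if it stays connected when any one edge is deleted. For $\emptyset\ne X\subseteq V(G)$, we form $G/X$ by identifying the vertices of $X$, deleting loops and keeping parallel edges. In an orientation of $G$, let $\partial(u,v)$ be the least length of a directed path from $u$ to $v$. The orientation is \emph{strong} if all these numbers are finite, and their maximum is its diameter.

By a theorem of Robbins \cite{R}, the graphs with a strong orientation are exactly the bridgeless ones. The \emph{oriented diameter} $\od(G)$ of such a graph is the least diameter of a strong orientation. The first general bound for it dates from 1978.

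\begin{thm}[Chv\'atal and Thomassen \cite{CT}]\label{CT}
If $G$ is bridgeless and has diameter $d$, then $\od(G)\le 2d^2+2d$.
\end{thm}

For the diameter itself, the following bounds are classical.

\begin{thm}[Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT}]\label{EPPT}
Let $G$ be a connected graph of order $n$ and minimum degree $\delta\ge2$. Then $diam(G)\le \frac{3n}{\delta+1}-1$. If $G$ is $C_4$-free, then $diam(G)\le \frac{5n}{\delta^2-2\lfloor\delta/2\rfloor+1}$.
\end{thm}

In 2015, Bau and Dankelmann \cite{BD} proved $\od(G)\le \frac{11n}{\delta+1}+9$. Surmacs \cite{S} lowered $11$ to $7$. Cochran and Wang \cite{CW} obtained the coefficient $\frac{3+\varepsilon}{\delta-2}$ and conjectured that $\frac{3}{\delta+1}$ suffices. Their conjecture was proved recently.

\begin{thm}[Ai, Chen and Feng \cite{ACF}]\label{ACF}
If $G$ is bridgeless, with order $n$ and minimum degree $\delta$, then $\od(G)\le\frac{3n}{\delta+1}+10^{17}$.
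\end{thm}

Less is known when short cycles are forbidden. Put
$$h(\delta,g)=1+\delta+\sum_{i=1}^{\lfloor (g-1)/2\rfloor-1}\delta(\delta-3)^i.$$

\begin{thm}[Cochran \cite{C}]\label{Coch}
Let $G$ be bridgeless, with order $n$, minimum degree $\delta\ge4$ and girth $g$. For every $\varepsilon>0$,
$\od(G)\le(2g+\varepsilon)\frac{n}{h(\delta,g)}+O_{g,\varepsilon}(1)$.
\end{thm}

Cochran closed his paper with the question below, both with and without a condition on the girth. Theorem \ref{ACF} answers it when there is no such condition.

\begin{pb}[Cochran \cite{C}]\label{pb}
Is the bound in Theorem \ref{Coch} the smallest possible?
\end{pb}

The natural target involves the \emph{Moore bound}
$$M(\delta,2k+1)=1+\delta\sum_{i=0}^{k-1}(\delta-1)^i,\qquad M(\delta,2k)=2\sum_{i=0}^{k-1}(\delta-1)^i .$$
Indeed, a standard count along a geodesic gives $diam(G)\le gn/M(\delta,g)+g$; see \cite{CGJV} for regular graphs.

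For a lower bound, let $B$ be a bridgeless graph with an edge $uv$ that lies in no cycle shorter than $g$. Take $t\ge3$ copies of $B-uv$, and join $v$ in each copy to $u$ in the next, cyclically. The resulting graph $G$ is a connected covering graph of $B$. So it is bridgeless, it has the same minimum degree as $B$, and its girth is no smaller. Any two joining edges form a cut, so a strong orientation directs all of them the same way round. A directed path from the head of a joining edge to its tail must then cross every copy. Hence
\begin{equation}\label{lower}
\od(G)\ge tg-1=\frac{gn}{|V(B)|}-1 .
\end{equation}
A \emph{Moore graph} is a $\delta$-regular graph of girth $g$ and order $M(\delta,g)$. Such graphs exist for $g\in\{3,4\}$ and all $\delta$, for $g=5$ and $\delta\in\{3,7\}$, and for $g\in\{6,8,12\}$ whenever $\delta-1$ is a prime power \cite{EJ}. Our main result matches \eqref{lower} in all these cases.

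\begin{thm}\label{main}
For every $g\ge3$ there is a constant $C(g)$ with the following property. If $G$ is a bridgeless graph of order $n$, minimum degree at least $\delta\ge2$ and girth at least $g$, then
$$\od(G)\le\frac{gn}{M(\delta,g)}+C(g).$$
The bound is sharp up to the additive constant whenever a Moore graph of degree $\delta$ and girth $g$ exists.
\end{thm}

Thus Problem \ref{pb} has a negative answer for all $\delta$ and $g$. Since $M(\delta,g)\ge h(\delta,g)$, the coefficient drops by a factor of at least two, and by about four when $g$ is even and $\delta$ is large. The case $g=3$ is Theorem \ref{ACF}, apart from the value of the constant.

We prove Theorem \ref{main} by induction. At each step we contract a strongly oriented subgraph whose diameter is at most $g/M(\delta,g)$ times the number of new vertices near it. Wang and Chen \cite{WC} used an induction of this kind for the domination number. Charging the diameter to nearby vertices, and finishing at bounded radius, are features of \cite{C,CW,ACF}. From \cite{ACF} we take the use of a shortest pair of edge-disjoint paths and its flow potential, and the observation that few vertices of the pair lie near the contracted vertex. Short paths between the two paths are used in \cite{CW,ACF}.

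There are two new steps. The first is a count that recovers the full Moore bound along such a pair (Lemma \ref{count}). The second is a way to combine a bounded number of subgraphs so that their additive errors cancel (Section \ref{sec3}). It needs no description of the extremal configurations, which is the route taken in \cite{ACF} for $g=3$.

The argument also gives an oriented form of the second bound in Theorem \ref{EPPT}.

\begin{thm}\label{main2}
There is an absolute constant $C$ such that every bridgeless $C_4$-free graph $G$ of order $n$ and minimum degree at least $\delta\ge2$ satisfies
$$\od(G)\le\frac{5n}{\delta^2-2\lfloor\delta/2\rfloor+1}+C.$$
The coefficient of $n$ is best possible up to a factor $1+o(1)$ as $\delta\to\infty$.
\end{thm}

\section{Round and straight extensions in $G/X$}\label{sec2}

For $\delta=2$, both upper bounds follow from $\od(G)\le n-1$. So let $\delta\ge3$, let $G$ be as in Theorem \ref{main}, and put
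$$M=M(\delta,g),\qquad k=\lfloor g/2\rfloor,\qquad a=\lfloor (g-1)/2\rfloor,\qquad b=\delta-1 .$$
We use the degree and girth conditions only through the following two facts.

\begin{itemize}
\item[(M1)] If $g$ is odd, then for each vertex $x$ and any $\delta$ neighbours of $x$, there is a subtree of $G$ with $M$ vertices, root $x$ and depth at most $a$. The chosen neighbours are the children of $x$, and every other vertex has at most $b$ children.

If $g$ is even, then each edge $xx'$ lies in a subtree with $M$ vertices. It consists of $xx'$ and two trees of depth at most $a$ with roots $x$ and $x'$, in which every vertex has at most $b$ children.
\item[(M2)] Either $4\sum_{s=0}^{a-1}b^s\le M$, or else $g$ is odd, $\delta=3$, $b=2$ and $M\ge3\cdot2^a-4$.
\end{itemize}
Fact (M1) is the usual proof of the Moore bound, and we call its trees \emph{Moore trees}. Fact (M2) follows from the formulas for $M(\delta,g)$.

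Throughout, $O(1)$ denotes a quantity bounded by a function of $g$ alone. We take an integer $c=c(g)\ge10k$ that exceeds all such error terms below, and put $L=1000c$. None of these error terms depends on $c$ or $L$.

Fix $\emptyset\ne X\subseteq V(G)$, and let $h$ be the contracted vertex of the bridgeless multigraph $G/X$. Put
$$\mu(X)=\frac gM\,\bigl|\{y\in V(G): d(y,X)\le k\}\bigr| .$$
For a subgraph $K$ of $G/X$ containing $h$, put
$$X+K=X\cup (V(K)\setminus\{h\}),\qquad w(K)=\mu(X+K)-\mu(X).$$
The \emph{feet} of $K$ are the ends in $X$ of the edges of $K$ at $h$.

\begin{definition}
An \emph{extension} of $X$ is a subgraph $K$ of $G/X$ with exactly two edges at $h$, together with two strong orientations of $K$ of diameter at most $w(K)+c$. We denote their distance functions by $\partial_1$ and $\partial_2$.
\end{definition}

\begin{definition}
An extension $K$ is \emph{round} if
$$\min\{\partial_1(x,y),\partial_2(x,y)\}\le w(K)+c-L/2\quad\text{for all }x,y\in V(K).$$
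It is \emph{straight with tip} $v\in V(K)$ if the following hold.

(S1) If $x,y\in V(K)$ are both at distance more than $2L^2$ from $v$ in $G/X$, then $\partial_1(x,y)$ and $\partial_2(x,y)$ are at most $w(K)+c-L/2$.

(S2) Every vertex of $K-h$ within distance $2L$ of $X$ is within distance $5L^2$ in $G$ of each foot of $K$.
\end{definition}

The aim of this section is to show that every vertex far from $X$ lies in an extension of one of these two types. We begin with two standard facts.

\begin{lem}\label{lift}
If a subgraph $K$ of a bridgeless multigraph $\Gamma$ has a strong orientation of diameter $D$, then $\od(\Gamma)\le D+\od(\Gamma/V(K))$.
\end{lem}

\begin{proof}
Combine this orientation with an optimal orientation of $\Gamma/V(K)$, and direct the remaining edges arbitrarily. A directed path in $\Gamma/V(K)$ meets the contracted vertex at most once. That visit can be replaced by a directed path of length at most $D$ in $K$.
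\end{proof}

\begin{lem}\label{geo}
Let $S$ be a path in $G$. Suppose that any two vertices of $S$ at distance at most $2k$ in $G$ have the same distance on $S$. Then at least $M\lfloor |S|/g\rfloor$ vertices lie within distance $k$ of $S$.
\end{lem}

\begin{proof}
Write $S=x_0x_1\cdots$. For $0\le i<\lfloor|S|/g\rfloor$, take a Moore tree at $x_{ig}$ if $g$ is odd, and at $x_{ig}x_{ig+1}$ if $g$ is even. Roots of different trees are more than $2a$ apart on $S$, and hence in $G$. So the trees are disjoint.
\end{proof}

Now fix $v\notin X$. Let $P$ and $Q$ be edge-disjoint paths from $h$ to $v$ in $G/X$ with $|P|+|Q|$ minimum. Parts (i) and (ii) of the next lemma are the optimality conditions for a minimum-cost flow, as used in \cite{ACF}.

\begin{lem}\label{label}
There is an integer labelling $\pi$ of $V(G/X)$, with $\pi(h)=0$ and $\pi(v)=\Lambda$ say, such that

(i) $\pi$ increases strictly along $P$ and along $Q$;

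(ii) the labels at the ends of any edge outside $P\cup Q$ differ by at most one;

(iii) for $0\le\lambda<\Lambda$, some edge of $P\cup Q$ has ends labelled $\lambda$ and $\lambda+1$.
\end{lem}

\begin{proof}
Replace each edge of $P\cup Q$ by an arc of weight $-1$ pointing back along its path. Replace each other edge by two opposite arcs of weight $1$. Rerouting along a negative cycle would give two edge-disjoint paths of smaller total length, so there is no such cycle. Let $\pi(x)$ be the least weight of a walk ending at $x$, shifted so that $\pi(h)=0$. Then (i) and (ii) hold.

Among all labellings with these properties, choose one with $\Lambda$ minimum. If (iii) fails at $\lambda$, subtract one from every label greater than $\lambda$. This preserves (i) and (ii) and lowers $\Lambda$, a contradiction.
\end{proof}

We regard $\pi$ also as a labelling of $G$ that is zero on $X$. An edge \emph{skips} $j$ if it has one end labelled below $j$ and one above $j$. An edge that skips some label is \emph{long}. Long edges lie in $P\cup Q$. Each of $P,Q$ either visits or skips each label in $[0,\Lambda]$, and by (iii) at least one of them visits it. So each label is skipped by at most one edge.

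For an interval $I\subseteq[0,\Lambda]$ of integers, let $\sigma(I)$ be the number of skipped labels in $I$. Let $f(I)$ be the number of vertices of $P$ with label in $I$, plus the corresponding number for $Q$. Then
$$f(I)=2|I|-\sigma(I)\ge|I| .$$

\begin{lem}\label{count}
For every interval $I\subseteq[0,\Lambda]$ there is a set $Y_I\subseteq V(G)$ with
$$\frac gM|Y_I|\ge \frac{f(I)}2-O(1)$$
such that every $y\in Y_I$ has its label in $I$, satisfies $d(y,X)>k$, and lies within distance $k$ of a vertex of $P\cup Q$ with label in $I$.
\end{lem}

\begin{proof}
At most four edges of $P\cup Q$ have an end with a given label. So the vertices with that label and their neighbours carry at most seven labels. Hence the vertices within distance $2k$ of $X$ carry at most $7^{2k}$ labels. Call $\lambda$ \emph{usable} if it is none of these and $[\lambda-k,\lambda+k]\subseteq I$. All but $O(1)$ elements of $I$ are usable.

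For each usable $\lambda$, choose a Moore tree $T_\lambda$. If $g$ is odd, its root is a vertex of $P\cup Q$ with label $\lambda$. If $g$ is even, its roots are the ends of an edge given by Lemma \ref{label}(iii). The whole tree lies within distance $k$ of the root labelled $\lambda$, and so at distance more than $k$ from $X$.

Call a pair $(\lambda,y)$ with $y\in V(T_\lambda)$ \emph{lost} if $\pi(y)\notin[\lambda-a,\lambda+k]$. Let $Y_I$ be the set of vertices that occur in a pair that is not lost. Since $a+k+1=g$, each vertex occurs in at most $g$ such pairs. It is enough to show that at most $M\sigma(I)/2$ pairs are lost, for then
$$g|Y_I|\ge M\bigl(|I|-O(1)\bigr)-M\sigma(I)/2=M\bigl(f(I)/2-O(1)\bigr).$$

Suppose that $\pi(y)>\lambda+k$. As $z$ moves down the tree from the root above $y$ to $y$, the quantity $\pi(z)+d_{T_\lambda}(z,y)$ starts at most $\lambda+k$ and ends above $\lambda+k$. So this path contains a vertex $z$ and its child $z'$ with
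$$\pi(z)+s+1\le\lambda+k<\pi(z')+s,\qquad\text{where } s=d_{T_\lambda}(z',y)\le a-1 .$$
Thus $zz'$ skips the label $j=\lambda+k-s\in I$. The pair $(j,s)$ determines $\lambda$ and $z'$, and leaves at most $b^s$ choices for $y$. The case $\pi(y)<\lambda-a$ is symmetric. So at most $2\sigma(I)\sum_{s=0}^{a-1}b^s$ pairs are lost, which suffices under the first alternative of (M2).

Now let $g$ be odd, $\delta=3$ and $b=2$. Let $e_\lambda$ be the number of long edges with an end labelled $\lambda$. We choose $T_\lambda$ so that it contains at most $e_\lambda/2$ long edges at its root.
\begin{itemize}
\item If one path skips $\lambda$, then by (iii) the vertex labelled $\lambda$ on the other path meets no long edge.
\item If $P$ and $Q$ have distinct vertices labelled $\lambda$, take one that meets the fewest long edges.
\item If they share this vertex, then it has degree at least four and, by (iii), meets at most two long edges. Choose its three children so as to omit a long edge, if there is one.
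\end{itemize}
An edge counted by $e_\lambda$ skips $\lambda-1$ or $\lambda+1$. So the sum of $e_\lambda$ over usable $\lambda$ is at most $2\sigma(I)$. The value $s=a-1$ occurs only when $z$ is the root, and therefore accounts for at most $2^{a-1}\sigma(I)$ lost pairs in all. The number of lost pairs is now at most
$$\bigl(2(2^{a-1}-1)+2^{a-1}\bigr)\sigma(I)=(3\cdot2^{a-1}-2)\sigma(I)\le M\sigma(I)/2 .\qedhere$$
\end{proof}

\begin{lem}\label{ext}
If $d(v,X)>10L^2$, then $X$ has an extension containing $v$ that is round or is straight with tip $v$.
\end{lem}

\begin{proof}
Take $P,Q,\pi$ as above. A \emph{link} is a path in $G/X$ of length at most $2k$, possibly zero, that runs from a vertex of $P$ to a vertex of $Q$ and uses no edge of $P\cup Q$. Its \emph{height} is the label of its first vertex. All labels on a link are within $2k$ of its height.

Choose a maximal family of links $R_0,\dots,R_m$ whose heights $r_0<\dots<r_m$ differ pairwise by more than $4k$, where $R_0=h$ and $R_m=v$ are trivial. These links are vertex-disjoint, and their ends occur in order on both $P$ and $Q$. Let $P_t$ and $Q_t$ be the subpaths of $P$ and $Q$ between the ends of $R_{t-1}$ and $R_t$. They are the \emph{sides} of \emph{cell} $t$, which is $P_t\cup Q_t\cup R_{t-1}\cup R_t$. Put $\ell_t=|P_t|+|Q_t|$, and let $K$ be the union of the cells. For $J_t=\{r_{t-1}+1,\dots,r_t-1\}$ we have
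\begin{equation}\label{cell}
|J_t|\le f(J_t)\le \ell_t+4k .
\end{equation}
Let $T$ consist of $40$ indices with the largest $\ell_t$, or of all indices if $m\le40$. Put
$$\Theta=\sum_{t\in T}\ell_t+\frac12\sum_{t\notin T}\ell_t .$$

\begin{claim}\label{weight}
$w(K)\ge\Theta-O(1)$.
\end{claim}

\noindent\textbf{Proof.}
Call a vertex of a side \emph{inner} if it is more than $10k$ edges from both ends of that side. Let $x$ be an inner vertex of a side of cell $t$. Let $S\in\{P,Q\}$ be the path containing this side, and let $S'$ be the other path. By minimality, every subpath of $S$ is a shortest path in $(G/X)-E(S')$.

Suppose that a path of length at most $2k$ leads from $x$ to $S'$. Stop it at its first vertex on $S'$, and let $x'$ be its last vertex on $S$. The part before $x'$ avoids $E(S')$, so $x'$ is within $2k$ of $x$ along $S$. The part after $x'$, or its reverse, is a link. By maximality its height is within $4k$ of some $r_i$. Hence $\pi(x')$ is within $8k$ of the label of the end of $R_i$ on $S$. So $x$ is within $10k$ of that end along $S$, a contradiction.

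Thus $x$ is at distance more than $2k$ from $S'$, and in particular from $h$. It follows that every vertex of $P\cup Q$ at distance $d\le 2k$ from $x$ lies on $S$, at distance $d$ from $x$ along $S$. Such a vertex lies on the same side as $x$ and on no other. It is more than $8k$ edges from the ends of that side, so its label is in $J_t$.

Apply Lemma \ref{geo} to the inner part of both sides of every cell in $T$. Apply Lemma \ref{count} to the at most $41$ maximal intervals $I$ of $[0,\Lambda]\setminus\bigcup_{t\in T}J_t$. By the last paragraph, all the vertex sets obtained are pairwise disjoint. They lie within distance $k$ of $X+K$ and at distance more than $k$ from $X$. By \eqref{cell}, $\sum_I f(I)\ge\sum_{t\notin T}\ell_t-O(1)$. Adding the estimates proves the claim. \hfill$\square$

\medskip
We now orient $K$. In each cell we name one side $A_t$ and the other $B_t$. If $m\le40$, let $A_t=P_t$ for all $t$. Otherwise put $\ell=\min_{t\in T}\ell_t$. Arrange that $|A_t|\le|B_t|$ for $20$ indices in $T$ and $|A_t|\ge|B_t|$ for the other $20$. For $t\notin T$, let $A_t=P_t$ if $t\le t_0$ and $A_t=Q_t$ if $t>t_0$. The sum $\sum_{t\notin T}(|A_t|-|B_t|)$ takes opposite values at $t_0=0$ and $t_0=m$, and it changes by at most $2\ell$ when $t_0$ increases by one. So we can choose $t_0$ to make its absolute value at most $\ell$.

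For every set $E$ of at most six indices we then have
\begin{equation}\label{bal}
\sum_{t\in E}\ell_t+\sum_{t\notin E}|A_t|\le\Theta ,
\end{equation}
and the same holds with $B_t$ in place of $A_t$. This is clear if $m\le 40$. Otherwise the indices outside $T$ contribute at most $\frac12\sum_{t\notin T}\ell_t+\ell/2+6\ell$. At least $14$ indices of $T\setminus E$ have $|A_t|\le\ell_t/2$, so those in $T$ contribute at most $\sum_{t\in T}\ell_t-7\ell$. This proves \eqref{bal}.

For $0<t<m$, call $R_t$ a \emph{switch} if one of $A_t,A_{t+1}$ lies in $P$ and the other in $Q$. There are at most $81$ switches. The first orientation is defined as follows.
\begin{itemize}
\item Direct each $A_t$ towards $v$ and each $B_t$ towards $h$.
\item Direct a switch $R_t$ from its end on $A_t$ to its end on $B_t$.
\item Direct any other $R_t$ from $P$ to $Q$ if $t$ is odd, and from $Q$ to $P$ if $t$ is even.
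\end{itemize}
The second orientation is given by the same rules after exchanging $A_t$ and $B_t$ in every cell. So it reverses the sides and the switches, and nothing else.

\begin{claim}\label{dist}
If $x$ is in cell $i$ and $y$ is in cell $j$, then in both orientations
$$\partial(x,y)\le\Theta-(m-\max\{i,j\})+O(1).$$
\end{claim}

\noindent\textbf{Proof.}
By symmetry, consider the first orientation. One can pass from $A_t$ to $A_{t+1}$ and from $B_{t+1}$ to $B_t$, either directly or along the switch $R_t$. A switch also allows both turns, from $A_t$ to $B_t$ and from $B_{t+1}$ to $A_{t+1}$. If two consecutive links other than $R_0,R_m$ are not switches, then one allows the first kind of turn and the other allows the second. Finally, one can turn from $A_m$ to $B_m$ and from $B_1$ to $A_1$. Hence, for every $t$, some closed directed walk $W_t$ contains $A_t\cup B_t$ and stays in cells $t-1$, $t$ and $t+1$.

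After following directed links, at a cost of at most $4k$, we may assume that $x\in A_i\cup B_i$ and $y\in A_j\cup B_j$. Let $i\le j$, and let $E$ be the set of indices within one of $i$ or $j$. The union of $W_i$, $W_j$, the sides $A_i,\dots,A_j$ and the switches contains a directed path from $x$ to $y$. Its length is at most
$$\sum_{t\in E}\ell_t+\sum_{t\notin E,\ t\le j}|A_t|+O(1).$$
The claim follows from \eqref{bal}, because $|A_t|\ge1$ for all $t\ge j+2$. If $i>j$, use the sides $B_t$ instead. \hfill$\square$

\medskip
The links $R_1,\dots,R_m$ avoid $h$, so $K$ has two edges at $h$. By Claims \ref{weight} and \ref{dist}, $K$ is an extension.

Suppose first that some $\ell_t$ is at least $L$. In the first orientation, $A_1,\dots,A_m,B_m,\dots,B_1$ and the switches form a closed directed walk $W$ of length $\sum_t\ell_t+O(1)$. The second orientation reverses $W$. Given $x,y\in V(K)$, there are paths of length at most $2k$, directed in both orientations, from $x$ to some $x'\in W$ and from some $y'\in W$ to $y$. In one of the two orientations, at most half of $W$ leads from $x'$ to $y'$. Hence
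$$\min\{\partial_1(x,y),\partial_2(x,y)\}\le\frac12\sum_t\ell_t+O(1)\le\Theta-L/2+O(1).$$
By Claim \ref{weight}, $K$ is round.

Suppose now that $\ell_t<L$ for all $t$. Then $m>L$, and the last $L$ cells lie within distance $L^2+2k\le2L^2$ of $v$. So Claims \ref{weight} and \ref{dist} give (S1).

For (S2), note that by \eqref{cell} the labels at the ends of any edge differ by at most $L+8k\le2L$. So a vertex $u$ of $K-h$ with $d(u,X)\le2L$ has label at most $4L^2$. It is within distance $2k$ of a vertex of $(P\cup Q)-h$ with label at most $4L^2+2k$. By Lemma \ref{label}(i), $u$ is therefore within distance $4L^2+4k$ of one foot. The two feet are joined in $G$ by $P_1\cup R_1\cup Q_1$, which has at most $L+2k$ edges. This proves (S2), so $K$ is straight.
\end{proof}

Round extensions also arise from geodesics that leave $X$ and return to it.

\begin{lem}\label{ear}
If a geodesic of $G$ has both ends in $X$ and contains a vertex $u$ with $d(u,X)\ge L$, then $X$ has a round extension.
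\end{lem}

\begin{proof}
Let $S$ be the maximal subpath of the geodesic that contains $u$ and stays at distance more than $2k$ from $X$. Its ends are at distance $2k+1$ from $X$. Join them to $X$ by shortest paths. These paths meet $S$ only in its ends. They are disjoint, because $S$ is a geodesic and $|S|\ge2(L-2k-1)>4k+2$.

We obtain a cycle $K$ through $h$ in $G/X$, of length $e=|S|+4k+2\ge2L$. Lemma \ref{geo} gives $w(K)\ge|S|-g$, so $e\le w(K)+c$. Take the two cyclic orientations of $K$. For any $x,y$, one of them has $\partial(x,y)\le e/2\le w(K)+c-L$.
\end{proof}

\section{Oriented diameter and girth}\label{sec3}

\noindent\textbf{\emph{Proof of Theorem \ref{main}.}}
Sharpness follows from \eqref{lower}, so we prove the upper bound.

There is a constant $C_0=C_0(g)$ such that $\od(G/X)\le C_0$ whenever all vertices are within distance $10L^2$ of $X$. To see this, subdivide every edge of $G/X$ once and apply Theorem \ref{CT} to the resulting simple graph. Any strong orientation directs the two halves of an edge consistently.

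Put $p=500$ and $C(g)=pc+C_0$, and note that $pc=L/2$. We show by induction on $|V(G)\setminus X|$ that every nonempty $X\subseteq V(G)$ satisfies
\begin{equation}\label{ind}
\od(G/X)\le\frac{gn}{M}-\mu(X)+C(g).
\end{equation}
The theorem follows by taking $|X|=1$.

Let $X_0=X$. For $i=1,\dots,p$, choose an extension $K_i$ of $X_{i-1}$ by the first rule that applies, and put $X_i=X_{i-1}+K_i$.
\begin{itemize}
\item[(a)] If $X_{i-1}$ has a round extension, let $K_i$ be one.
\item[(b)] Let $v_i$ be a vertex farthest from $X_{i-1}$. If $d(v_i,X_{i-1})>10L^2$, let $K_i$ be a straight extension with tip $v_i$. It exists by Lemma \ref{ext}.
\item[(c)] Stop.
\end{itemize}
Below, $K_i$ is called round or straight according to the rule that produced it. If the process stops after $q<p$ extensions, then Lemma \ref{lift} gives
$$\od(G/X)\le\sum_{i=1}^q\bigl(w(K_i)+c\bigr)+C_0\le\mu(X_q)-\mu(X)+C(g),$$
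and \eqref{ind} holds. So assume that $K_1,\dots,K_p$ all exist.

The tips are pairwise more than $10L^2$ apart. Say that $K_j$ \emph{blocks} a straight extension $K_i$ if a foot of $K_j$ lies within distance $2L^2$ of $v_i$. This forces $j>i$. Each $K_j$ blocks at most two extensions.

\begin{claim}\label{block}
If $j<p$, and $K_j$ is straight and blocks $K_i$, then $K_{j+1}$ is round.
\end{claim}

\noindent\textbf{Proof.}
Let $S$ be a shortest path from $v_j$ to $X_{i-1}$. By the choice of $v_i$, we have $|S|\le d(v_i,X_{i-1})$. Both ends of $S$ lie in $X_j$, and $S$ contains a vertex $u$ with $d(u,X_{j-1})=L$.

Suppose that $d(u,X_j)<L$. Then $u$ is within distance $L$ of a vertex $u'\in X_j\setminus X_{j-1}$, and $d(u',X_{j-1})\le2L$. By (S2) for $K_j$,
$$d(u,v_i)\le L+5L^2+2L^2\le8L^2 .$$
It follows that
$$|S|=d(v_j,u)+d(u,X_{i-1})>(10L^2-L)+d(v_i,X_{i-1})-8L^2>d(v_i,X_{i-1}),$$
a contradiction. Hence $d(u,X_j)\ge L$, and Lemma \ref{ear} shows that rule (a) applies to $X_j$. \hfill$\square$

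\medskip
The extensions are edge-disjoint, and together they form a subgraph $K$ of $G/X$. We orient $K$ by choosing one of the two orientations of each $K_i$. For each of these orientations and each ordered pair of vertices, fix a shortest directed path. Fix also $z\in X$, and let $Z$ consist of $z$ and all the feet. Then $|Z|\le2p+1$.

Given $x,y\in X_p$, put $(x_p,y_p)=(x,y)$. For $i=p,p-1,\dots,1$, let $D_i$ be the fixed path in $K_i$ from the image of $x_i$ in $G/X_{i-1}$ to that of $y_i$. Define $x_{i-1},y_{i-1}\in X_{i-1}$ as follows.
\begin{itemize}
\item If $D_i$ avoids the contracted vertex, put $x_{i-1}=y_{i-1}=z$.
\item Otherwise, $x_{i-1}$ is $x_i$ if $x_i\in X_{i-1}$, and is the foot at which $D_i$ enters $X_{i-1}$ if not. Likewise, $y_{i-1}$ is $y_i$ if $y_i\in X_{i-1}$, and is the foot at which $D_i$ leaves $X_{i-1}$ if not.
\end{itemize}
Thus $x_i\in Z\cup\{x\}$ and $y_i\in Z\cup\{y\}$ for all $i$. Inserting each $D_{i-1}$ at the contracted vertex of $D_i$ gives a directed walk in $K$ from the image of $x$ to that of $y$, of length $\sum_i|D_i|$. We always have $|D_i|\le w(K_i)+c$. Call $i$ \emph{cheap} if $|D_i|\le w(K_i)+c-L/2$.

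\begin{claim}\label{cheap}
The orientations can be chosen so that every pair $x,y\in X_p$ has a cheap index.
\end{claim}

\noindent\textbf{Proof.}
Let $r$ be the number of round extensions. By Claim \ref{block}, at most $2r+1$ extensions block anything. So at least $p-r-(4r+2)$ straight extensions are not blocked.

If $r\le99$, this leaves at least three. Each of $x,y$ is within distance $2L^2$ of at most one tip. So for one of these three, say $K_i$, no vertex of $Z\cup\{x,y\}$ is within distance $2L^2$ of $v_i$. By (S1), $i$ is cheap whichever orientations were chosen.

If $r\ge100$, split $\{1,\dots,p\}$ into three intervals, each containing at least $33$ indices of round extensions. Choose the orientations independently and uniformly at random. Let $[i_1,i_2]$ be one of the intervals, and run the procedure above from a given pair $x_{i_2},y_{i_2}\in Z\cap X_{i_2}$. The pair $(x_i,y_i)$ depends only on the orientations of the $K_j$ with $j>i$. Conditionally on these, the index of a round $K_i$ is cheap with probability at least $1/2$. So the probability that $[i_1,i_2]$ contains no cheap index is at most $2^{-33}$. Since $3(2p+1)^22^{-33}<1$, some choice of orientations gives a cheap index for every interval and every such starting pair. Fix this choice.

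Now let $x,y\in X_p$. For one of the three intervals, neither $x$ nor $y$ lies in $X_{i_2}\setminus X_{i_1-1}$. Then each of $x_{i_2},y_{i_2}$ lies in $Z$ or in $X_{i_1-1}$. In the latter case it can be replaced by $z$ without changing any $D_i$ with $i_1\le i\le i_2$. Hence this interval contains a cheap index. \hfill$\square$

\medskip
By Claim \ref{cheap}, $K$ has a strong orientation of diameter at most
$$\sum_{i=1}^p\bigl(w(K_i)+c\bigr)-L/2=\mu(X_p)-\mu(X).$$
Lemma \ref{lift} and the induction hypothesis for $X_p$ now give \eqref{ind}. \hfill$\blacksquare$

\section{Oriented diameter and $C_4$-free graphs}

\noindent\textbf{\emph{Proof of Theorem \ref{main2}.}}
We may assume $\delta\ge3$. Put $g=5$, $k=a=2$ and $M=\delta^2-2\lfloor\delta/2\rfloor+1$. Put $b=\delta-2$ if $\delta$ is even, and $b=\delta-1$ if $\delta$ is odd. Sections \ref{sec2} and \ref{sec3} use the degree and girth only through (M1) and (M2), so it suffices to check these two facts.

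Let $A$ be a set of $\delta$ neighbours of a vertex $x$. Since $G$ is $C_4$-free, the edges inside $A$ form a matching, and no two vertices of $A$ have a common neighbour other than $x$. So we can give each vertex of $A$ its own $\delta-2$ children outside $A\cup\{x\}$. If $\delta$ is odd, some vertex of $A$ is unmatched, and we give it one more child. The resulting tree has $M$ vertices, which proves (M1).

For even $\delta\ge4$ we have $4(1+b)=4(\delta-1)\le\delta^2-\delta+1=M$. For odd $\delta\ge5$ we have $4(1+b)=4\delta\le\delta^2-\delta+2=M$. For $\delta=3$ we have $b=2$ and $M=8=3\cdot2^2-4$. This proves (M2), and the upper bound follows.

For the lower bound, choose a prime $q\ge\delta$ with $q=(1+o(1))\delta$. Let $B$ be the polarity graph of the projective plane over $\mathbb F_q$. It is $C_4$-free, with order $q^2+q+1$, minimum degree $q$ and diameter two, so it is bridgeless. An edge at an absolute point lies in no triangle, and hence in no cycle shorter than five. Covering graphs of $B$ are again $C_4$-free. So \eqref{lower} gives arbitrarily large examples with oriented diameter at least $5n/(q^2+q+1)-1$. \hfill$\blacksquare$

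\section{Concluding Remarks}

The proof separates into a local part and a global part. The degree and girth enter only in Lemmas \ref{geo} and \ref{count}, while Section \ref{sec3} uses only the existence of round and straight extensions. So the method applies to any other class of graphs in which these two counts hold.

When no Moore graph exists, we have not determined the best coefficient of $n$. Let $n(\delta,g)$ be the least order of a bridgeless graph with minimum degree at least $\delta$ and girth at least $g$. By \eqref{lower} and Theorem \ref{main}, the coefficient lies between $g/n(\delta,g)$ and $g/M(\delta,g)$. A gap of this kind is already present for the ordinary diameter \cite{CGJV}. It may still be possible to compare the two problems directly.

\begin{pb}
Fix $\delta\ge3$ and $g\ge5$, and consider graphs of order $n$ with minimum degree at least $\delta$ and girth at least $g$. Does the largest oriented diameter of a bridgeless such graph differ from the largest diameter of a connected one by $o(n)$?
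\end{pb}

By Theorem \ref{main}, the two have the same best coefficient whenever a Moore graph of degree $\delta$ and girth $g$ exists.

\end{document}
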